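\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\defn}[1]{\emph{#1}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\C{\mathbb{C}}
\def\wa{\widetilde{W}}
\def\we{\widehat{W}}
\def\ac{A_{\circ}}
\def\Q{Q^{\vee}}
\def\cwl{\Lambda^{\vee}}
\def\cw{\omega^{\vee}}
\def\af{\mathbf{a}}
\def\cc{\mathbf{c}}
\def\B{\mathcal{B}}
\def\D{\mathcal{D}}
\def\E{\mathcal{E}}
\def\G{\mathcal{G}}
\def\H{\mathcal{H}}
\def\L{\mathcal{L}}
\def\g{\mathfrak{g}}
\def\f{\mathfrak{f}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Tot}{Tot}

\begin{document}

\title{From Shi to Kazhdan--Lusztig}
\author{Claude}
\date{Autonomous unpublished manuscript}

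\begin{abstract}
Let $\Phi$ be an irreducible crystallographic root system with $N$ positive roots and Coxeter number $h$, and let $c$ be the largest coefficient of its highest root.
We prove that every Kazhdan--Lusztig right cell of the affine Weyl group of $\Phi$ is a union of regions of the $m$-Shi arrangement as soon as $m\geq c(N-1)+h$.
Du and Gunnells showed that some $m$ has this property, but gave no bound.
Our proof is uniform. It shows that an alcove $x$ lying more than $\af(x)$ translation steps inside its chamber can be translated to infinity without leaving its cell, where $\af$ is Lusztig's function.

Gunnells conjectured that $m=2$ is always enough. We do not prove this, but we obtain one statement with an optimal absolute constant: if a cell contains three consecutive outward translates of an alcove, then its nilpotent orbit meets the corresponding Levi subalgebra.
\end{abstract}

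\maketitle

\section{Introduction}
The purpose of this article is to describe, for all root systems and with explicit constants, how the \defn{Kazhdan--Lusztig cells} of an affine Weyl group $\wa$ are assembled from the regions of an extended \defn{Shi arrangement}.
Throughout, we identify elements of $\wa$ with alcoves.

\subsection{Cells and the Shi arrangement}
The Shi arrangement was invented in order to describe cells.
In type $A_{n-1}$ every right cell is a union of Shi regions \cite{shi86}, so the partition of an infinite group into cells is governed by $(n+1)^{n-1}$ polyhedra.
Shi went on to define his arrangement for every root system \cite{shi87}, and the combinatorics of its $m$-extended version is now understood uniformly.
Each $m$-Shi region has a minimal alcove, these alcoves are the $(mh+1)$-stable elements of $\wa$, and the Anderson map identifies them with the finite torus $\Q/(mh+1)\Q$ \cite{ath05,thiel16}.

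\subsection{Beyond type $A_{n-1}$}
The link with cells has not kept pace with this combinatorics.
Du \cite{du91} proved that cells are finite unions of polyhedra, and Gunnells \cite{gunnells10} deduced that they are unions of $m$-Shi regions when $m$ is large enough.
Gunnells also observed that $m=1$ fails in type $G_2$, and he conjectured a statement which implies that $m=2$ always works.
The arguments of Du and Gunnells, like the related one of Xi \cite{xi89}, rest on the fact that a bounded increasing sequence of values of Lusztig's $\af$-function is eventually constant.
They do not say when it becomes constant, and we know of no earlier bound on $m$ that holds in all types.
Explicit descriptions exist in small rank and for particular cells; see \cite{parkinson26,xiezhou26} for recent work on the second lowest one.

Write $N$ for the number of positive roots, $h$ for the Coxeter number and $c$ for the largest coefficient of the highest root.

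\begin{theorem}\label{main}
If $m\geq c(N-1)+h$, then every right cell of $\wa$, and hence every two-sided cell, is a union of regions of the $m$-Shi arrangement.
\end{theorem}

\noindent
The bound adapts to the cell. We show that a hyperplane $H_{\beta}^k$ through which a gallery moving away from the origin leaves the cell of $x$ satisfies $|k|<c\,\af(x)+h$.

\subsection{Translations}
An alcove $x$ in the chamber $uC$ has \defn{coordinates} $\lambda_1(x),\ldots,\lambda_r(x)\in\N$, the integer parts of the values that the simple roots $u(\alpha_i)$ of that chamber take on it.
Translation by the coweight $u(\cw_i)$ raises the $i$-th coordinate by one.
Theorem \ref{main} is a consequence of the following result.

\begin{theorem}\label{ray}
Let $x$ be an alcove in the chamber $uC$ and let $I\subseteq[r]$. If
\[\sum_{i\in I}\lambda_i(x)>\af(x),\]
then there is an $i\in I$ such that all the alcoves $x+k\,u(\cw_i)$ with $k\in\N$ lie in the right cell of $x$.
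\end{theorem}

\noindent
The idea of the proof is as follows. The number $\af(x)$ is the dimension of a Springer fibre.
Using the theory of Bezrukavnikov and Mirkovi\'c \cite{bm13}, we express membership in a cell as the presence of one particular weight in the cohomology of a complex of sheaves on that fibre.
Translating an alcove twists the complex by a line bundle.
Since $\af(x)+1$ general sections have no common zero, a Koszul complex then relates the twists to each other, much as in Mumford's theory of regularity \cite{mumford66}.

\subsection{The constant two}
The bound in Theorem \ref{main} is far from the conjectured one, and Gunnells' conjecture remains open.
Our last result exhibits a uniform mechanism that does produce an absolute constant.
Recall that Lusztig attaches to each two-sided cell a nilpotent orbit in the Lie algebra $\g$ with root system $\Phi^{\vee}$.

\begin{theorem}\label{three}
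Let $x$ be an alcove in the chamber $uC$ and let $\lambda$ be a dominant coweight.
If $x$, $x+u(\lambda)$ and $x+2u(\lambda)$ lie in one two-sided cell, then its nilpotent orbit meets the Levi subalgebra of $\g$ that centralises $\lambda$.
In particular, if $\lambda\neq0$ then the cell is infinite.
\end{theorem}

\noindent
An example in type $G_2$ shows that two alcoves are not enough.

\subsection{Structure of the article}
Sections \ref{alcoves} and \ref{cells} collect what we need about alcoves and cells.
Section \ref{springer} recalls the noncommutative Springer resolution, and Section \ref{topweight} uses it to give a cohomological test for membership in a cell.
Section \ref{koszul} contains the Koszul argument.
We prove Theorem \ref{ray} in Section \ref{translating}, Theorem \ref{main} in Section \ref{shi} and Theorem \ref{three} in Section \ref{threesec}.

\section{Root systems and their alcoves}\label{alcoves}
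Let $\Phi$ be an irreducible crystallographic root system of rank $r$ in a Euclidean space $V$, with simple roots $\alpha_1,\ldots,\alpha_r$, positive roots $\Phi^+$, Weyl group $W$ and dominant chamber $C$.
We write $[r]=\{1,\ldots,r\}$ and $\N=\{0,1,2,\ldots\}$.
The highest root is $\theta=\sum_ic_i\alpha_i$, so that $h=1+\sum_ic_i$ and $c=\max_ic_i$.
The fundamental coweights $\cw_1,\ldots,\cw_r$ span the coweight lattice $\cwl$, which contains the coroot lattice $\Q$.

\subsection{The extended affine Weyl group}
The hyperplanes
\[H_{\alpha}^k=\{z\in V:\langle z,\alpha\rangle=k\}\qquad(\alpha\in\Phi,\ k\in\Z)\]
cut $V$ into \defn{alcoves}. Let $\ac$ be the fundamental alcove and let $t_{\mu}$ be the translation by $\mu$.
The affine Weyl group $\wa=W\ltimes\Q$ is simply transitive on alcoves.
It is a normal subgroup of $\we=W\ltimes\cwl$, and $\we=\wa\rtimes\Omega$, where $\Omega$ is the finite group that stabilises $\ac$.
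We use the letter $x$ both for an element of $\we$ and for the alcove $x\ac$, and we write $x+\mu$ for $t_{\mu}x$.

The \defn{length} $l(x)$ counts the hyperplanes that separate $x\ac$ from $\ac$.
We write $x\preceq y$ if each of these hyperplanes also separates $y\ac$ from $\ac$. This is the right weak order.
Let $k(x,\alpha)$ be the integer part of $\langle z,\alpha\rangle$ for $z\in x\ac$.
If $x$ and $y$ lie in the same chamber $uC$, then
\begin{equation}\label{weak}
x\preceq y\quad\Longleftrightarrow\quad k(x,\alpha)\leq k(y,\alpha)\text{ for all }\alpha\in u(\Phi^+).
\end{equation}

Suppose that $x$ lies in $uC$. Set $\lambda_i(x)=k(x,u(\alpha_i))$ and $\lambda=\sum_i\lambda_i(x)\cw_i$.
Then $x=ut_{\lambda}y$, where $y\ac\subseteq C$. Counting hyperplanes gives
\begin{equation}\label{factor}
l(ut_{\mu}y)=l(u)+l(t_{\mu})+l(y)\qquad\text{for every dominant }\mu\in\cwl.
\end{equation}

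\begin{lemma}\label{sandwich}
For each $x\in\we$ there are $x',x''\in\we$ and a dominant $\mu\in\cwl$ such that $t_{\mu}=x'xx''$ and $l(t_{\mu})=l(x')+l(x)+l(x'')$.
\begin{proof}
Let $x$ lie in $uC$ and take $\nu\in\cwl$ far inside $C$. For all $\alpha\in u(\Phi^+)$ we have
\[k(ut_{-\nu},\alpha)\leq k(1,\alpha)\leq k(x,\alpha)\leq k(ut_{\nu},\alpha).\]
Hence a minimal gallery from $ut_{-\nu}$ to $ut_{\nu}$ passes through $1$ and then through $x$.
Take $x'=t_{\nu}u^{-1}$, $x''=x^{-1}ut_{\nu}$ and $\mu=2\nu$.
\end{proof}
\end{lemma}

\subsection{The $m$-Shi arrangement}
For $m\geq1$, the \defn{$m$-Shi arrangement} consists of the $H_{\alpha}^k$ with $\alpha\in\Phi^+$ and $-m<k\leq m$.
An element of $\wa$ is \defn{$p$-stable} if it has no inversion of height $p$.
We use the following result only for Corollary \ref{stable}.

\begin{theorem}[\cite{thiel16}]\label{thiel}
Each $m$-Shi region contains an alcove that is below all its other alcoves in the order $\preceq$.
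These minimal alcoves are the $(mh+1)$-stable elements of $\wa$, and the Anderson map is a bijection from them to $\Q/(mh+1)\Q$.
\end{theorem}

\section{Cells and nilpotent orbits}\label{cells}
\subsection{The Hecke algebra}
Let $\H$ be the Hecke algebra of $\we$ over $\Z[v,v^{-1}]$, with standard basis $T_x$ and with $(T_s-v)(T_s+v^{-1})=0$ for each simple reflection $s$ of $\wa$.
Its Kazhdan--Lusztig basis \cite{kl79} satisfies
\[C_x\in T_x+\sum_{y<x}v^{-1}\Z[v^{-1}]\,T_y,\]
and we write $C_xC_y=\sum_zh_{x,y,z}C_z$.
This basis defines right cells and two-sided cells in $\we$.
They are stable under right multiplication by $\Omega$, so they are sets of alcoves, and as such they agree with the cells of $\wa$.
The maximal degree of $h_{x,y,z}$ over all $x$ and $y$ is denoted by $\af(z)$.

The following facts are due to Lusztig \cite{lusztig85,lusztig87}; see also \cite[Chapters 13--18]{lusztig03}.
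\begin{itemize}
\item[(L1)] The function $\af$ is constant on two-sided cells and takes values in $\{0,\ldots,N\}$.
If $x\preceq y$, then $\af(x)\leq\af(y)$, and equality forces $x$ and $y$ to lie in the same right cell.
\item[(L2)] For a two-sided cell $\cc$ there is a ring $J_{\cc}$ with a $\Z$-basis $(j_x)_{x\in\cc}$, in which the coefficient of $j_z$ in $j_xj_y$ is the coefficient of $v^{\af(\cc)}$ in $h_{x,y,z}$.
These coefficients are nonnegative. The unit is $\sum_dj_d$, summed over the distinguished involutions $d\in\cc$.
For any $x,w\in\cc$ there are $y,z\in\cc$ such that $j_w$ occurs in $j_yj_xj_z$.
\item[(L3)] The formula $\phi(C_x)=\sum_d\sum_{z\in\cc}h_{x,d,z}j_z$ defines a homomorphism $\phi:\H\to J_{\cc}[v,v^{-1}]$.
For $b\in\H$ and $x,y\in\cc$, the coefficient of $j_y$ in $\phi(b)j_x$ is the coefficient of $C_y$ in $bC_x$. Moreover,
\begin{equation}\label{lead}
v^{-\af(\cc)}\phi(T_x)\in j_x+v^{-1}J_{\cc}[v^{-1}]\qquad\text{for all }x\in\we,
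\end{equation}
where $j_x$ is to be read as $0$ if $x\notin\cc$.
\end{itemize}

\subsection{Lusztig's bijection}
Let $G$ be the simply connected complex simple group with root system $\Phi^{\vee}$, so that its weight lattice is $\cwl$, and let $\g$ be its Lie algebra.
For a nilpotent $e\in\g$, choose an $\mathfrak{sl}_2$-triple $(e,\eta,f)$ and let $\B_e$ be the \defn{Springer fibre}, the variety of Borel subalgebras that contain $e$.
The triple defines an action of $\C^*$ on $\B_e$, and $K^{\C^*}(\B_e)$ is an $\H$-module \cite{kl87}.
In our normalisation, each $T_s$ acts by $-v^{-1}$ when $e$ is regular.

\begin{theorem}[{\cite[Theorems 4.2, 4.8 and 8.1]{lusztig89}}]\label{lusztig}
There is a bijection between two-sided cells $\cc$ and orbits of nilpotent elements $e\in\g$ with the following properties.
\begin{enumerate}
\item $\af(\cc)=\dim\B_e$.
\item After extending scalars to $\C(\!(v^{-1})\!)$, the $\H$-module $K^{\C^*}(\B_e)$ is the pullback along $\phi$ of a finite-dimensional complex $J_{\cc}$-module.
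\item $\cc$ is finite if and only if $e$ lies in no proper Levi subalgebra.
\end{enumerate}
\end{theorem}

\section{The noncommutative Springer resolution}\label{springer}
In this section and the next we fix a two-sided cell $\cc$ with nilpotent element $e$, and we set $a=\af(\cc)=\dim\B_e$.

Let $X$ be the preimage of the Slodowy slice $e+\g^f$ in the Grothendieck--Springer resolution of $\g$.
It is smooth and projective over the slice, and its fibre over $e$ is $\B_e$.
The group $\C^*$ acts on $X$, and the coordinate functions on the slice have positive degrees.
We write $\langle1\rangle$ for the twist that raises degrees by one.
Let $\D\subseteq D^b\Coh^{\C^*}(X)$ be the subcategory of complexes whose cohomology is supported on $\B_e$.

The next statement gathers the results we need from \cite{br12} and \cite[Sections 1.3--1.5, 2.3 and 5.3]{bm13}.

\begin{theorem}[Bezrukavnikov--Riche, Bezrukavnikov--Mirkovi\'c]\label{bm}
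There is an equivariant vector bundle $\E$ on $X$ such that $A=\End(\E)^{\mathrm{op}}$ is nonnegatively graded with $A_0$ semisimple, and such that
\[\Psi=\RHom(\E,-)\]
is an equivalence from $D^b\Coh^{\C^*}(X)$ to the bounded derived category of finitely generated graded $A$-modules.
There are autoequivalences $\mathbb{T}_x$ of $D^b\Coh^{\C^*}(X)$, for $x\in\we$, with the following properties. Exactness refers to the t-structure of $A$-modules.
\begin{enumerate}
\item $\mathbb{T}_x\mathbb{T}_y\cong\mathbb{T}_{xy}$ if $l(xy)=l(x)+l(y)$.
The functor $\mathbb{T}_x$ preserves $\D$ and acts on $K_0(\D)=K^{\C^*}(\B_e)$ as $T_x$, where $\langle1\rangle$ acts as $-v$.
\item For dominant $\lambda$, the functor $\mathbb{T}_{t_{\lambda}}$ is the tensor product with a globally generated equivariant line bundle $\L(\lambda)$.
We have $\L(\lambda+\mu)\cong\L(\lambda)\otimes\L(\mu)$, and $\L(\lambda)$ is ample if $\lambda$ is regular.
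\item Each $\mathbb{T}_x$ is right exact. Equivalently, each $\mathbb{T}_x^{-1}$ is left exact.
\item For each simple reflection $s$ of $\wa$ there is an exact functor $\mathbb{R}_s$ with distinguished triangles
\[Y\langle1\rangle\to\mathbb{R}_sY\to\mathbb{T}_sY\qquad\text{and}\qquad\mathbb{T}_s^{-1}Y\to\mathbb{R}_sY\to Y\langle-1\rangle.\]
Up to twists, $\mathbb{R}_s$ is the composite of a pair of biadjoint functors, and the maps $Y\langle1\rangle\to\mathbb{R}_sY\to Y\langle-1\rangle$ are the unit and the counit.
\end{enumerate}
\end{theorem}

\noindent
Two consequences of the adjunctions in (4) will be used.
If $\mathbb{R}_sY\neq0$, then the unit and the counit are both nonzero on $Y$.
If $\mathbb{R}_sY=0$, then $\Hom(Y,\mathbb{R}_sY')=0$ for all $Y'$.

Under $\Psi$, the objects of $\D$ are the complexes with finite-dimensional cohomology.
For $Y\in\D$ we write $H^i(Y)$ for the $i$-th cohomology module of $\Psi(Y)$.
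A simple graded $A$-module is concentrated in a single degree, and there are finitely many of them up to twist.

\begin{lemma}\label{rankone}
Let $L$ be a simple module in degree $0$. Then either $\mathbb{T}_sL\cong L\langle1\rangle[1]$, or $\mathbb{T}_sL$ is a module whose degrees are at most $0$.
\begin{proof}
If $\mathbb{R}_sL=0$, the first triangle gives the first alternative.
Suppose that $\mathbb{R}_sL\neq0$. The unit is then injective, so $\mathbb{T}_sL$ is the module $\mathbb{R}_sL/L\langle1\rangle$.
The counit is surjective and vanishes on $L\langle1\rangle$, so $L\langle-1\rangle$ is a quotient of $\mathbb{T}_sL$.

Let $k$ be the top degree of $\mathbb{T}_sL$. As $A$ is nonnegatively graded, there is a submodule $L'\langle k\rangle\subseteq\mathbb{T}_sL$ with $L'$ simple in degree $0$.
If $\mathbb{R}_sL'\neq0$, then the previous paragraph applies to $L'$ and gives a nonzero composite
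\[\mathbb{T}_sL'\langle k+1\rangle\twoheadrightarrow L'\langle k\rangle\hookrightarrow\mathbb{T}_sL.\]
Since $\mathbb{T}_s$ is an equivalence, this forces $k=-1$.
If $\mathbb{R}_sL'=0$, then $L'\langle k\rangle$ does not lift to $\mathbb{R}_sL$. So its preimage is a nonsplit extension with submodule $L\langle1\rangle$ and quotient $L'\langle k\rangle$.
Because $A_0$ is semisimple and $A$ has no negative degrees, such an extension requires $k<1$.
\end{proof}
\end{lemma}

For $\tau\in\Omega$, both $\mathbb{T}_{\tau}$ and its inverse are right exact, so $\mathbb{T}_{\tau}$ permutes the simple graded modules.
Define the \defn{weight} of a simple graded module by
\[\wt(L)=\max_{\tau\in\Omega}\deg(\mathbb{T}_{\tau}L).\]
It is invariant under $\Omega$, and $\wt(L\langle1\rangle)=\wt(L)+1$.
The weights of a finite-dimensional module are the weights of its composition factors.

The indecomposable summands of $\E$ correspond to the projective covers of the simple modules.
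We twist them so that each simple module lies in the degree equal to its weight.
This does not affect the t-structure, and the positivity of the grading on $A$ will not be needed again.
From now on, the weights of $H^i(Y)$ are therefore the degrees that occur in the graded vector space $H^i(\Psi(Y))$.

\section{Cells and the top weight}\label{topweight}
Let $\mathsf{Irr}$ be the set of isomorphism classes of simple modules of weight $0$. It is a basis of $K_0(\D)$ over $\Z[v,v^{-1}]$.

\begin{lemma}\label{weights}
For $x\in\we$ and $L\in\mathsf{Irr}$, the weights of $H^i(\mathbb{T}_xL)$ are at most $-i$.
\begin{proof}
Let $L_1$ be any simple graded module, and let $L_2$ be a composition factor of $H^i(\mathbb{T}_sL_1)$.
For $\tau\in\Omega$, the module $\mathbb{T}_{\tau}L_2$ is a composition factor of $H^i(\mathbb{T}_{\tau s\tau^{-1}}\mathbb{T}_{\tau}L_1)$.
In the original grading, Lemma \ref{rankone} gives $\deg(\mathbb{T}_{\tau}L_2)\leq\deg(\mathbb{T}_{\tau}L_1)-i$.
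Maximising over $\tau$, we obtain $\wt(L_2)\leq\wt(L_1)-i$.

The objects $Y\in\D$ for which each $H^i(Y)$ has weights at most $-i$ are the iterated extensions of objects $L_1[-i]$ with $\wt(L_1)\leq-i$.
So this class is preserved by every $\mathbb{T}_s$ and every $\mathbb{T}_{\tau}$, and therefore by every $\mathbb{T}_x$.
\end{proof}
\end{lemma}

\begin{lemma}\label{amplitude}
For $x\in\we$ and $L\in\mathsf{Irr}$, we have $H^i(\mathbb{T}_xL)=0$ whenever $i<-a$.
\begin{proof}
We first show that if $Y\in\D$ satisfies $H^i(Y)=0$ for all $i<0$, then the cohomology \emph{sheaves} of $Y$ lie in degrees at least $-a$.
Let $\mathbb{D}$ be Grothendieck duality on $X$.
For dominant $\lambda$, the complex $\Psi(\L(\lambda)^{-1}\otimes Y)$ lies in nonnegative degrees by Theorem \ref{bm}(2) and (3).
Since $Y$ has proper support, Serre duality shows that
\[R\Gamma(X,\E\otimes\L(\lambda)\otimes\mathbb{D}Y)\]
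lies in nonpositive degrees. Letting $\L(\lambda)$ become sufficiently ample, we see that the cohomology sheaves of $\mathbb{D}Y$ lie in nonpositive degrees.
They are supported on $\B_e$, and the dual of a sheaf with support of dimension at most $a$ lies in degrees $[-a,0]$.
The claim follows from $Y\cong\mathbb{D}\mathbb{D}Y$.

Now take $x'$, $x''$ and $\mu$ as in Lemma \ref{sandwich}. Then
\[\mathbb{T}_xL\cong\mathbb{T}_{x'}^{-1}\big(\L(\mu)\otimes\mathbb{T}_{x''}^{-1}L\big).\]
The claim applies to $Y=\mathbb{T}_{x''}^{-1}L$.
Hence $\Psi(\L(\mu)\otimes Y)=R\Gamma(X,\E^{\vee}\otimes\L(\mu)\otimes Y)$ lies in degrees at least $-a$.
The left exact functor $\mathbb{T}_{x'}^{-1}$ preserves this bound.
\end{proof}
\end{lemma}

\begin{theorem}\label{test}
For all $x\in\we$ and $L\in\mathsf{Irr}$, the weights of the cohomology of $\Psi(\mathbb{T}_xL)$ are at most $a$.
The weight $a$ occurs for some $L\in\mathsf{Irr}$ if and only if $x\in\cc$.
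\begin{proof}
Lemmas \ref{weights} and \ref{amplitude} show that all weights are at most $a$, and that the weight $a$ can occur only in $H^{-a}$.
Let $M(x)$ be the matrix, indexed by $\mathsf{Irr}$, whose $(L',L)$ entry is the multiplicity of $L'\langle a\rangle$ in $H^{-a}(\mathbb{T}_xL)$.
The class of $L'\langle a\rangle[a]$ is $(-1)^a(-v)^a[L']=v^a[L']$. So the matrix of $v^{-a}T_x$ on $K_0(\D)$ has entries in $\Z[v^{-1}]$, and its constant term is $M(x)$.
We have to show that $M(x)\neq0$ exactly when $x\in\cc$.

Put $O=\C[\![v^{-1}]\!]$ and let $\Lambda$ be the $O$-span of $\mathsf{Irr}$.
By Theorem \ref{lusztig}(2) we may identify $\Lambda[v]$ with $E\otimes O[v]$ for a finite-dimensional $J_{\cc}$-module $E$.
Let $\overline{J}$ be the image of $J_{\cc}\otimes\C$ in $\End(E)$.
By \eqref{lead}, the operator $v^{-a}T_x$ lies in $\overline{J}\otimes O$ and is congruent to $j_x$ modulo $v^{-1}\overline{J}\otimes O$.
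Nakayama's lemma shows that these operators span $\overline{J}\otimes O$ over $O$.
They all preserve $\Lambda$, so $\overline{J}\otimes O$ preserves $\Lambda$.
Thus $\Lambda/v^{-1}\Lambda$ is a nonzero unital $J_{\cc}$-module on which $j_x$ acts by $M(x)$ for $x\in\cc$, and $M(x)=0$ for $x\notin\cc$.

Suppose that $M(x)=0$ for some $x\in\cc$. Then every product $j_yj_xj_z$ acts as zero.
Both the structure constants of $J_{\cc}$ and the entries of the matrices $M(w)$ are nonnegative, so (L2) gives $M(w)=0$ for every $w\in\cc$.
This is impossible, because $\sum_dj_d$ acts as the identity.
\end{proof}
\end{theorem}

Abbreviate $\L_i=\L(\cw_i)$. The weight of a homogeneous section is its degree.

\begin{lemma}\label{sections}
The global sections of $\L_i$ of weight at most $0$ have no common zero on $\B_e$.
\begin{proof}
Their common zeros form a closed $\C^*$-stable subset of the projective variety $\B_e$. If it is nonempty, it contains a fixed point $p$.
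Some homogeneous section does not vanish at $p$, and its weight $j$ must be positive.
Then $\L_i^n\otimes\mathcal{O}_p\cong\mathcal{O}_p\langle nj\rangle$ has weights tending to infinity with $n$.
But $\mathcal{O}_p$ is a finite iterated extension of shifted and twisted simple modules, so by Theorem \ref{test} the weights of $\mathbb{T}_x\mathcal{O}_p$ are bounded above independently of $x$.
This is a contradiction.
\end{proof}
\end{lemma}

\section{A Koszul lemma}\label{koszul}
We keep the notation of the previous section and fix $I\subseteq[r]$.
For $n\in\N^I$ write $\L^n=\bigotimes_{i\in I}\L_i^{n_i}$ and $|n|=\sum_{i\in I}n_i$.
Let $\varepsilon_i$ be the $i$-th unit vector, and order $\N^I$ componentwise.

\begin{lemma}\label{koszullemma}
Let $\G\in\D$ and $b\in\Z$. Put $\mathbb{H}(n)=H^*(R\Gamma(X,\G\otimes\L^n))$, and assume that $\mathbb{H}(n)$ has weights at most $b$ for every $n\in\N^I$.
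Let $n\in\N^I$ with $|n|\geq a+1$. Assume that there is a $k\geq1$ such that the weight $b$ does not occur in $\mathbb{H}(n')$ whenever $n'\geq n+k\varepsilon_i$ for some $i\in I$.
Then the weight $b$ does not occur in $\mathbb{H}(n)$.
\begin{proof}
We begin by choosing two families of sections.
Let $Z\subseteq\B_e$ be the common zero set of all the sections of weight $0$ of all the $\L_i$ with $i\in I$.
Finitely many of these sections suffice to define $Z$. Let $f_1,\ldots,f_p$ be their $k$-th powers, so that $f_q$ is a section of weight $0$ of $\L_{i(q)}^k$ for some $i(q)\in I$.

By Lemma \ref{sections}, the sections of negative weight of any one $\L_i$, $i\in I$, have no common zero on $Z$.
So a general linear combination of them vanishes on no irreducible component of a given closed subset of $Z$.
Since $|n|\geq a+1$, we can choose indices $i'(1),\ldots,i'(a+1)\in I$ in such a way that each $i$ is used at most $n_i$ times.
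Since $\dim Z\leq a$, we can then successively choose sections $g_j$ of $\L_{i'(j)}$, for $j\in[a+1]$, that have no common zero on $Z$ and are sums of sections of negative weight.
The $g_j$ need not be homogeneous.

The $f_q$ and the $g_j$ together have no common zero on $\B_e$. Hence the Koszul complex
\[\mathcal{K}=\bigotimes_{q=1}^p\Big[\mathcal{O}\xrightarrow{f_q}\L_{i(q)}^k\Big]\otimes\bigotimes_{j=1}^{a+1}\Big[\L_{i'(j)}^{-1}\xrightarrow{g_j}\mathcal{O}\Big],\]
with $\mathcal{O}$ in degree $0$ in every factor, is exact near $\B_e$. So $\G\otimes\L^n\otimes\mathcal{K}$ is acyclic.

Represent $\G$ by a bounded complex of equivariant sheaves and fix a finite cover of $X$ by $\C^*$-stable affine open sets.
Let $R(n')$ be the \v{C}ech complex of $\G\otimes\L^{n'}$.
It is the direct sum of its weight components $R(n')_w$, and multiplication by sections gives commuting chain maps between these complexes.
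The \v{C}ech complex of $\G\otimes\L^n\otimes\mathcal{K}$ is the acyclic complex
\[\Tot=\bigoplus_{P\subseteq[p]}\ \bigoplus_{Q\subseteq[a+1]}R(n_{P,Q})\big[|Q|-|P|\big],\qquad n_{P,Q}=n+k\sum_{q\in P}\varepsilon_{i(q)}-\sum_{j\in Q}\varepsilon_{i'(j)}.\]
Its differential is the sum of the \v{C}ech differentials, the maps $\pm f_q$ that enlarge $P$, and the maps $\pm g_j$ that shrink $Q$.
By our choice of the $i'(j)$, every $n_{P,Q}$ lies in $\N^I$.

No part of the differential raises weights, so the elements of weight at most $b$ form a subcomplex $\Tot_{\leq b}$.
The quotient has a finite filtration whose pieces are shifts of the complexes $\bigoplus_{w>b}R(n_{P,Q})_w$, and these are acyclic by the first assumption.
Therefore $\Tot_{\leq b}$ is acyclic.

Now let
\[\Tot'=\bigoplus_{P\subseteq[p]}R(n_{P,\varnothing})_b\big[-|P|\big].\]
This is a subcomplex of $\Tot_{\leq b}$, because the $f_q$ have weight $0$.
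The projection $\Tot_{\leq b}\to\Tot'$ is also a chain map, because the $g_j$ send $\Tot_{\leq b}$ into weights less than $b$.
So $\Tot'$ is a direct summand of an acyclic complex.
Its terms with $P\neq\varnothing$ are acyclic by the second assumption.
Hence the remaining term $R(n)_b$ is acyclic, as required.
\end{proof}
\end{lemma}

\section{Translating alcoves}\label{translating}
\begin{proof}[Proof of Theorem \ref{ray}]
Let $\cc$ be the two-sided cell of $x$, and use the notation of Sections \ref{springer} to \ref{koszul}.
Write $x=ut_{\lambda}y$ as in Section \ref{alcoves}, and let $\lambda'=\sum_{i\notin I}\lambda_i(x)\cw_i$. For $n'\in\N^I$ set
\[x(n')=ut_{\mu}y,\qquad\text{where }\mu=\lambda'+\sum_{i\in I}n'_i\cw_i.\]
Then $x=x(n)$ for $n=(\lambda_i(x))_{i\in I}$, and $|n|\geq a+1$.
By \eqref{weak}, the alcove $x(n')$ increases with $n'$ in the order $\preceq$.

Suppose that the conclusion fails. Then (L1) provides a $k\geq1$ with $\af(x(n+k\varepsilon_i))>a$ for every $i\in I$.
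By (L1) again, $x(n')\notin\cc$ whenever $n'\geq n+k\varepsilon_i$ for some $i\in I$.

By Theorem \ref{test}, there is an $L\in\mathsf{Irr}$ such that the weight $a$ occurs in the cohomology of $\Psi(\mathbb{T}_xL)$.
As $X$ is smooth, $\mathbb{T}_u^{-1}\E$ is a perfect complex, and we may define
\[\G=(\mathbb{T}_u^{-1}\E)^{\vee}\otimes^{\mathbf{L}}\L(\lambda')\otimes\mathbb{T}_yL\ \in\ \D.\]
Equation \eqref{factor} and Theorem \ref{bm} give
\[\Psi(\mathbb{T}_{x(n')}L)\cong\RHom\big(\mathbb{T}_u^{-1}\E,\ \L^{n'}\otimes\L(\lambda')\otimes\mathbb{T}_yL\big)\cong R\Gamma(X,\G\otimes\L^{n'})\]
for all $n'\in\N^I$. So Theorem \ref{test} verifies both assumptions of Lemma \ref{koszullemma} with $b=a$.
The lemma says that the weight $a$ does not occur for $n'=n$, which contradicts the choice of $L$.
\end{proof}

\begin{corollary}\label{small}
If $x$ lies in a finite two-sided cell, then $\sum_{i=1}^r\lambda_i(x)\leq\af(x)$.
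Every right cell contains an alcove $x$ with $\lambda_i(x)\leq\af(x)+1$ for all $i\in[r]$.
\begin{proof}
The first statement is Theorem \ref{ray} with $I=[r]$.
For the second, take $x$ of minimal length in its right cell, lying in $uC$, and suppose that $\lambda_i(x)\geq\af(x)+2$.
The shorter alcove $x'=x-u(\cw_i)$ satisfies $x'\preceq x$, so $\lambda_i(x')>\af(x)\geq\af(x')$.
Theorem \ref{ray} with $I=\{i\}$ puts $x$ in the right cell of $x'$, a contradiction.
\end{proof}
\end{corollary}

\section{Cells and the $m$-Shi arrangement}\label{shi}
\begin{theorem}\label{wall}
Let $x\preceq y$ be adjacent alcoves whose common facet lies in $H_{\beta}^k$, where $\beta\in\Phi$ and $k\geq c\,\af(x)+h$.
Then $x$ and $y$ lie in the same right cell.
\begin{proof}
Since $k>0$, both alcoves lie in one chamber $uC$, and $\beta\in u(\Phi^+)$.
Write $\beta=\sum_ib_iu(\alpha_i)$ and let $I=\{i:b_i>0\}$. We have $b_i\leq c$ and $\sum_ib_i\leq h-1$.
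Evaluating $\beta$ at a point of the common facet gives
\[k\leq\sum_{i\in I}b_i(\lambda_i(x)+1)\leq c\sum_{i\in I}\lambda_i(x)+h-1.\]
Hence $\sum_{i\in I}\lambda_i(x)>\af(x)$. By Theorem \ref{ray}, there is an $i\in I$ such that $x^+=x+u(\cw_i)$ lies in the right cell of $x$.

For $\alpha\in u(\Phi^+)$ we have $k(x^+,\alpha)\geq k(x,\alpha)$, and the inequality is strict for $\alpha=\beta$ because $b_i>0$.
On the other hand, $k(y,\beta)=k(x,\beta)+1$, and $k(y,\alpha)=k(x,\alpha)$ for all other $\alpha\in u(\Phi^+)$.
So \eqref{weak} gives $x\preceq y\preceq x^+$. By (L1), $\af(y)=\af(x)$ and $y$ lies in the right cell of $x$.
\end{proof}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
An $m$-Shi region is convex, so any two of its alcoves are joined by a gallery inside it.
It is therefore enough to consider adjacent alcoves $x\preceq y$ that are separated by a hyperplane outside the $m$-Shi arrangement.
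Such a hyperplane can be written as $H_{\beta}^k$ with $\beta\in\Phi$ and $k\geq m$.
If $\af(x)=N$, then $\af(y)=N$ and (L1) applies.
Otherwise $k\geq c(N-1)+h\geq c\,\af(x)+h$, and Theorem \ref{wall} applies.
\end{proof}

\noindent
\textbf{Example.} The bound $c(N-1)+h$ equals $2n^2+2n-2$ in types $B_n$ and $C_n$, and $2n^2-4$ in type $D_n$.
In types $G_2$, $F_4$, $E_6$, $E_7$ and $E_8$ it equals $21$, $104$, $117$, $266$ and $744$.\\

Combining Theorems \ref{main} and \ref{thiel} transfers the cell decomposition to the finite torus.

\begin{corollary}\label{stable}
Let $m=c(N-1)+h$. Every alcove lies in the same right cell as the minimal alcove of its $m$-Shi region, and every $\preceq$-minimal alcove of a cell is $(mh+1)$-stable.
Consequently the partition of $\wa$ into right cells is pulled back, through the Anderson map, from a partition of $\Q/(mh+1)\Q$.
\end{corollary}

\section{Three translates}\label{threesec}
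Fix a two-sided cell $\cc$ and its $\mathfrak{sl}_2$-triple $(e,\eta,f)$.
Let $F$ be the centraliser of the triple in $G$ and let $\f$ be its Lie algebra.
For a representation $M$ of $G$, the $k$-eigenspace $M^k$ of $\eta$ is a representation of $F$.

\subsection{The centre of the Hecke algebra}
Let $\Theta_{\mu}\in\H$ be the Bernstein elements, so that $\Theta_{\mu}=T_{t_{\mu}}$ for dominant $\mu$ and $\Theta_{\mu+\nu}=\Theta_{\mu}\Theta_{\nu}$.
In general, $\Theta_{\mu}$ is $T_{t_{\mu}}$ plus a combination of shorter basis elements.
The element $z_M=\sum_{\mu}\dim(M_{\mu})\Theta_{\mu}$ is central in $\H$.

\begin{theorem}[\cite{bez04}, see also \cite{bo04}]\label{centre}
For each distinguished involution $d\in\cc$ there is a ring homomorphism $P\mapsto[P]$ from the representation ring of $F$ to $j_dJ_{\cc}j_d$.
It sends representations to nonnegative combinations of basis elements, and
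\[\phi(z_M)j_d=\sum_{k\in\Z}(-v)^k[M^k]\]
for every representation $M$ of $G$.
\end{theorem}

\subsection{Invariant vectors in a Cartan square}
Let $M(\lambda)$ be the irreducible representation of $G$ with highest weight $\lambda$.
We identify weights with elements of a Cartan subalgebra by means of the invariant form.
The next lemma is an application of Kostant's description of the Cartan square $M(2\lambda)\subseteq M(\lambda)\otimes M(\lambda)$ as an eigenspace of the Casimir operator.

\begin{lemma}\label{kostant}
Let $U\subseteq M(\lambda)$ be the subspace annihilated by $e$, $\eta$ and $f$.
If $(U\otimes U)\cap M(2\lambda)\neq0$, then some conjugate of $\lambda$ commutes with $e$.
\begin{proof}
Let $\Xi=\sum_jX_j\otimes X^j$, summed over dual bases of $\g$. It acts on $M(2\lambda)$ by the scalar $\langle\lambda,\lambda\rangle$.
The decomposition $\g=\f\oplus\f^{\perp}$ splits it as $\Xi_{\f}+\Xi_{\f^{\perp}}$.
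Let $\pi:M(\lambda)\to U$ be the $\mathfrak{sl}_2$-equivariant projection.
The map $X\mapsto\pi X|_U$ is equivariant and takes values in a trivial representation of $\mathfrak{sl}_2$, so it vanishes on $\f^{\perp}$.
Take a nonzero $\xi\in(U\otimes U)\cap M(2\lambda)$ and apply $\pi\otimes\pi$ to the equation $\Xi\xi=\langle\lambda,\lambda\rangle\xi$. This gives
\[\Xi_{\f}\,\xi=\langle\lambda,\lambda\rangle\xi.\]

Choose the Cartan subalgebra of $\g$ so that it contains a Cartan subalgebra $\mathfrak{t}$ of $\f$.
On a tensor product of irreducible $\f$-modules with highest weights $\mu$ and $\mu'$, the largest eigenvalue of $\Xi_{\f}$ is $\langle\mu,\mu'\rangle$.
So $U$ has $\mathfrak{t}$-weights $\mu$ and $\mu'$ with $\langle\mu,\mu'\rangle\geq\langle\lambda,\lambda\rangle$.
These are the orthogonal projections to $\mathfrak{t}$ of weights $\nu$ and $\nu'$ of $M(\lambda)$, and
\[\langle\mu,\mu'\rangle\leq|\mu|\,|\mu'|\leq|\nu|\,|\nu'|\leq|\lambda|^2.\]
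Equality holds throughout. Thus $\nu=\mu$ lies in $\mathfrak{t}$ and belongs to $W\lambda$. It commutes with $e$, since $\mathfrak{t}\subseteq\f$.
\end{proof}
\end{lemma}

\subsection{Multiplicity one}
\begin{proof}[Proof of Theorem \ref{three}]
Put $x_n=x+n\,u(\lambda)$ and $M=M(\lambda)$, and let $\cc$ be the two-sided cell that contains $x_0$, $x_1$ and $x_2$.
By (L1) they lie in one right cell, so there is a distinguished involution $d$ with $j_dj_{x_n}=j_{x_n}$ for $n=0,1,2$.

The element $z_M$ is $\sum_{\mu\in W\lambda}T_{t_{\mu}}$ plus shorter terms, and $l(x_{n+1})=l(t_{\lambda})+l(x_n)$ by \eqref{factor}.
Comparing the terms of greatest length, we find that $C_{x_{n+1}}$ has coefficient $1$ in $z_MC_{x_n}$.
In the same way, $C_{x_2}$ has coefficient $1$ in $z_{M(2\lambda)}C_{x_0}$.
It also has coefficient $1$ in $z_{M\otimes M}C_{x_0}$, because the other summands of $M\otimes M$ contribute only shorter terms.

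We translate these facts into $J_{\cc}$ using (L3) and Theorem \ref{centre}.
For $n=0,1$, the element $j_{x_{n+1}}$ occurs in $[M^0]j_{x_n}$ and does not occur in $[M^2]j_{x_n}$.
As $M^0\cong U\oplus M^2$ over $F$, it occurs in $[U]j_{x_n}$.
By positivity, $j_{x_2}$ occurs in $[U\otimes U]j_{x_0}$.
It also occurs in $[M(2\lambda)]j_{x_0}$, and it occurs exactly once in $[M\otimes M]j_{x_0}$.

The last statement means that exactly one irreducible constituent $P$ of the $F$-module $M\otimes M$ has the property that $j_{x_2}$ occurs in $[P]j_{x_0}$, and that $P$ has multiplicity one in $M\otimes M$.
The subspaces $U\otimes U$ and $M(2\lambda)$ must each contain a copy of $P$, and there is only one copy.
So they intersect, and Lemma \ref{kostant} shows that $e$ lies in a conjugate of the centraliser of $\lambda$.
If $\lambda\neq0$, this is a proper Levi subalgebra, and $\cc$ is infinite by Theorem \ref{lusztig}(3).
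\end{proof}

\noindent
\textbf{Example.} Let $\Phi$ be of type $G_2$ with $\alpha_1$ long, and let $s_0$ be the reflection through $H_{\theta}^1$.
Then $\cw_1=\theta^{\vee}$ and $t_{\cw_1}=s_0s_1s_2s_1s_2s_1$.
The nonidentity elements with a unique reduced word form the two-sided cell with $\af=1$ \cite{lusztig83}, which is finite in this type.
It contains both $s_0$ and $x=s_0+\cw_1=s_0s_1s_2s_1s_2s_1s_0$.
So Theorem \ref{three} fails for two translates.
Moreover $\lambda_1(x)=\af(x)=1$, so the strict inequality in Theorem \ref{ray} cannot be weakened to a non-strict one.

\section{Outlook}
Gunnells' conjecture would imply that, for $I=\{i\}$, the hypothesis of Theorem \ref{ray} can be replaced by $\lambda_i(x)\geq2$.
The number $\af(x)+1$ enters our proof only as the number of sections needed to cut out the empty set on a Springer fibre.
Theorem \ref{three} suggests that the quadratic equations of the flag variety could take the place of this dimension count.
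The obstacle is that its proof needs all three alcoves to lie in one cell, whereas the alcoves below a given one usually do not.

\end{document}
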